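\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oT}{\overline{T}}

\begin{document}
\title[Magnetohydrodynamic equations]{A short proof of the deformation tensor criterion for the compressible magnetohydrodynamic equations with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Zhu proved that a strong or classical solution of the 3-D isentropic, non-resistive MHD equations in a bounded domain, with vacuum allowed, can be continued as long as the deformation tensor $D(u)$ stays in $L^1_tL^\infty_x$. We give a short proof of this theorem. By Korn's inequality, the quantity $\int(\rho|\dot u|^2+|\nabla u|^3)\dd x$ satisfies a linear Gronwall inequality with coefficient $C|D(u)|_\infty$. This one inequality replaces the successive energy, $H^1$ and $H^2$ estimates of the velocity. Classical regularity is then propagated by linear arguments, so the existence theory for classical solutions is not needed.
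\end{abstract}

\keywords{MHD, strong and classical solutions, vacuum, Korn's inequality, blow-up criterion.}
\maketitle

\section{Introduction}

A perfectly conducting fluid carries its magnetic field along with it, and the field acts back on the fluid through the Lorentz force. For a viscous isentropic fluid in a bounded smooth domain $\Omega\subset\mathbb R^3$, the magnetic field $H$, the density $\rho\ge0$ and the velocity $u$ satisfy
\begin{equation}\label{mhd}
\begin{cases}
H_t-\rot(u\times H)=0,\qquad \dv H=0,\\[4pt]
\rho_t+\dv(\rho u)=0,\\[4pt]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv\mathbb T(\nabla u)+\rot H\times H.
\end{cases}
\end{equation}
The magnetic permeability has been absorbed into $H$. The pressure is $P=A\rho^\gamma$ with $A>0$ and $\gamma>1$. The viscous stress and the deformation tensor are
\[
\mathbb T(\nabla u)=2\mu D(u)+\lambda(\dv u)\mathbb I_3,\qquad D(u)=\tfrac12\big(\nabla u+(\nabla u)^\top\big),
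\]
where $\mu>0$ and $3\lambda+2\mu\ge0$. We impose
\begin{equation}\label{ibc}
(H,\rho,u)|_{t=0}=(H_0,\rho_0,u_0),\qquad u|_{\partial\Omega}=0.
\end{equation}

An exponent $q\in(3,6]$ is fixed throughout, and we write
\begin{gather*}
|f|_p=\|f\|_{L^p(\Omega)},\qquad \|f\|_{s}=\|f\|_{H^{s}(\Omega)},\qquad (\nabla f)_{ij}=\partial_jf_i,\\
\dot f=f_t+u\cdot\nabla f,\qquad Lv=-\dv\mathbb T(\nabla v)=-\mu\Delta v-(\lambda+\mu)\nabla\dv v.
\end{gather*}
Matrices carry the Euclidean norm, and their divergence is taken row by row. The pairing of $H^{-1}$ with $H^1_0$ is $\langle\cdot,\cdot\rangle$. When the time interval is clear, $L^p(Y)$ stands for $L^p(0,T;Y)$.

The strong solutions in question were constructed by Fan and Yu \cite[Theorem 5.1]{FY}; see also the statement in \cite[Theorem 1.1]{XZ}.

\begin{theorem}[\cite{FY}]\label{local}
Let $(H_0,\rho_0)\in W^{1,q}$ and $u_0\in H^1_0\cap H^2$, with $\rho_0\ge0$, $\dv H_0=0$ and $P_0=A\rho_0^\gamma$. Suppose that
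\begin{equation}\label{comp}
Lu_0+\nabla P_0-\rot H_0\times H_0=\sqrt{\rho_0}\,g_1\quad\text{for some }g_1\in L^2.
\end{equation}
Then for some $T>0$ the problem \eqref{mhd}--\eqref{ibc} has a unique solution with
\begin{equation}\label{strong}
\begin{split}
&(H,\rho,P)\in C([0,T];W^{1,q}),\quad u\in C([0,T];H^1_0\cap H^2)\cap L^2(W^{2,q}),\\
&u_t\in L^2(H^1_0),\quad \sqrt\rho\,u_t\in L^\infty(L^2).
\end{split}
\end{equation}
\end{theorem}

A solution satisfying \eqref{strong} is called \emph{strong} on $[0,T]$. Following Zhu \cite{Zhu}, we call it \emph{classical} on $[0,T]$ if in addition
\begin{equation}\label{classical}
\begin{split}
&(H,\rho,P)\in C([0,T];W^{2,q}),\quad u\in L^2(H^3)\cap L^{p_0}(W^{3,q}),\\
&t^{\frac12}u\in L^\infty(H^3),\quad t^{\frac12}u_t\in L^\infty(H^1_0)\cap L^2(H^2),\quad t^{\frac12}\sqrt\rho\,u_{tt}\in L^2(L^2),\\
&tu\in L^\infty(W^{3,q}),\quad tu_t\in L^\infty(H^2),\quad tu_{tt}\in L^2(H^1_0),\quad t\sqrt\rho\,u_{tt}\in L^\infty(L^2),
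\end{split}
\end{equation}
where $1\le p_0\le\frac{4q}{5q-6}$ is fixed.

Ponce \cite{Ponce} showed that the $L^1_tL^\infty_x$ norm of $D(u)$ controls the breakdown of incompressible Euler flows. Huang, Li and Xin \cite{HLX} proved the same for the compressible Navier--Stokes equations with vacuum. The criterion for \eqref{mhd} is the main result of \cite{Zhu} (Theorem 1.3 there), and our purpose is to prove it more simply.

\begin{theorem}[\textbf{Blow-up criterion}]\label{main}
Let $(H,\rho,u,P)$ be a classical solution of \eqref{mhd}--\eqref{ibc} whose maximal time of existence $\oT$ is finite. Then
\begin{equation}\label{crit}
\limsup_{T\to\oT}\int_0^T|D(u)|_\infty\dd t=\infty.
\end{equation}
The same holds for a strong solution and its maximal time of existence.
\end{theorem}

\begin{remark}
The proof in \cite{Zhu} goes through nine a priori lemmas. It begins with the energy estimate, a coupled $H^1$ estimate of $(H,\rho,u)$ and an estimate of $u_t$. It ends by applying the existence theorem for classical solutions, which occupies Section 3 of that paper. We start instead from the inequalities
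\[
\frac{d}{dt}\int_\Omega\big(\rho|\dot u|^2+|\nabla u|^3\big)\dd x+\mu|\nabla\dot u|_2^2
\le C+C|\nabla u|_4^4\le C+C|D(u)|_\infty|\nabla u|_3^3 .
\]
They require only a pointwise bound on $(H,\rho)$, and no previous energy estimate or elliptic regularity for $L$. A bound on $\nabla(H,\rho,P)$ in $L^q$ then settles the strong case. For the classical case we show that a strong solution cannot lose classical regularity. Theorem \ref{local} is the only result on \eqref{mhd} that we use.
\end{remark}

\begin{remark}
Several ingredients are known. That only the symmetric part of $\nabla u$ enters the transport estimates was observed in \cite{HLX} for $\nabla\rho$, and in \cite{Zhu} for $H$ and $\nabla H$. Lemmas \ref{sup} and \ref{grad} restate these observations. The energy estimate for $\dot u$ is due to Hoff \cite{Hoff}. It was applied to blow-up criteria in \cite{HLX2,SWZ}, and to \eqref{mhd} by Xi and Zhu \cite{XZ}, who noted that the derivatives of $(H,\rho)$ cancel in it. Their criterion involves only the upper bound of $(H,\rho)$, but it requires $3\lambda<29\mu$. In these works, as in the recent paper \cite{LYZ} on a related system, an $H^1$ estimate of the velocity comes first. To our knowledge, closing Hoff's estimate directly by means of $|\nabla u|_3^3$ and Korn's inequality is new. Lemma \ref{time} is a version of the linear theory of Cho, Choe and Kim \cite{CCK,CK}, and we include its proof.
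\end{remark}

Section 2 collects the linear tools. Section 3.1 proves Theorem \ref{main} for strong solutions, and Section 3.2 proves it for classical solutions.

\section{Preliminary}

We use freely that $H^1\subset L^6\subset L^q$ and $H^2\subset W^{1,q}\subset C(\overline\Omega)$, and that $W^{1,q}$ is an algebra. Since $\lambda+\mu>0$, we have $\langle Lv,v\rangle\ge\mu|\nabla v|_2^2$ for $v\in H^1_0$. The first two lemmas are standard.

\begin{lemma}\label{ell}
{\rm(i)} (Korn's inequality) If $v\in W^{1,4}_0$, then $|\nabla v|_4\le C|D(v)|_4$.

{\rm(ii)} (\cite{ADN}) For $k=0,1$ and $2\le r<\infty$, the inverse $L^{-1}:H^{-1}\to H^1_0$ maps $W^{k,r}$ boundedly into $W^{k+2,r}$.
\end{lemma}

Part (i) is the Calder\'on--Zygmund inequality applied to $\Delta v=2\dv D(v)-\nabla\tr D(v)$, after $v$ is extended by zero. The next lemma is the method of characteristics; see for example \cite{DL}. In it, $u\cdot\nabla g$ means $\dv(gu)-g\dv u$ for each component of $g$.

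\begin{lemma}\label{flow}
Let $u\in L^1(0,T;W^{2,q}\cap H^1_0)$. Its flow $X(t)$ consists of $C^1$ diffeomorphisms of $\overline\Omega$. On both $L^q$ and $W^{1,q}$, composition with $X(t)$ or $X(t)^{-1}$ is uniformly bounded and strongly continuous in $t\in[0,T]$.

If $g\in L^\infty(L^q)$ and $\dot g\in L^1(L^q)$, then $(g\circ X)_t=\dot g\circ X$. Consequently $g\in C([0,T];L^q)$ and
\begin{equation}\label{lq}
\frac{d}{dt}|g|_q^q=\int_\Omega\big(q|g|^{q-2}g\cdot\dot g+|g|^q\dv u\big)\dd x.
\end{equation}
\end{lemma}

In the rest of this section, $\rho$ and $u$ come from a strong solution on $[0,T]$. They are therefore bounded, with $\rho_t\in C([0,T];L^3)$ and $(\rho u)_t\in L^2(L^3)$. Set
\[
\mathcal Pv=(\rho v)_t+\dv(\rho v\otimes u)+Lv.
\]

\begin{lemma}\label{energy}
Let $v\in L^2(H^1_0)$ and $\mathcal Pv=f\in L^2(H^{-1})$. Then $|\sqrt\rho\,v|_2^2$ agrees a.e.\ with an absolutely continuous function on $[0,T]$, and
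\[
\frac12\frac{d}{dt}|\sqrt\rho\,v|_2^2+\langle Lv,v\rangle=\langle f,v\rangle.
\]
\end{lemma}

\begin{proof}
The equation gives $(\rho v)_t\in L^2(H^{-1})$. With a superscript $h$ denoting translation in time,
\[
\rho^h|v^h|^2-\rho|v|^2=(\rho^hv^h-\rho v)\cdot(v^h+v)-(\rho^h-\rho)\,v^h\cdot v.
\]
Integrate over $\Omega$, divide by $h$ and let $h\to0$. In the sense of distributions,
\[
\frac{d}{dt}|\sqrt\rho\,v|_2^2=2\langle(\rho v)_t,v\rangle-\int_\Omega\rho_t|v|^2\dd x\in L^1(0,T).
\]
Now insert the equation for $(\rho v)_t$. The convection term cancels the last integral, because the continuity equation gives
\begin{equation}\label{rhot}
\int_\Omega\rho_t|v|^2\dd x=2\int_\Omega\rho(u\cdot\nabla v)\cdot v\dd x\qquad\text{for }v\in H^1_0.
\end{equation}
\end{proof}

The last lemma is needed only for classical solutions. We write $L^p_\loc(Y)$ for the functions that lie in $L^p(\tau,T;Y)$ for every $\tau\in(0,T)$.

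\begin{lemma}\label{time}
Let $v$ and $f$ be as in Lemma \ref{energy}.

{\rm(i)} If $f_t\in L^1_\loc(H^{-1})$, then $v\in L^\infty_\loc(H^1_0)$.

{\rm(ii)} If $f_t\in L^2_\loc(H^{-1})$, then also $v_t\in L^2_\loc(H^1_0)$ and $\sqrt\rho\,v_t\in L^\infty_\loc(L^2)$.
\end{lemma}

\begin{proof}
For a smooth cut-off $\chi(t)$ we have $\mathcal P(\chi v)=\chi f+\chi'\rho v$, and $(\rho v)_t\in L^2(H^{-1})$. So we may assume that $v$ and $f$ vanish near $t=0$, and drop the subscript ``loc''.

Take increasing finite-dimensional spaces $V_n\subset H^1_0$ with dense union, and put $\rho_n=\rho+1/n$. Define $v^n(t)\in V_n$ by $v^n(0)=0$ and the linear ordinary differential system
\begin{equation}\label{gal}
\int_\Omega(\rho_nv^n_t+\rho u\cdot\nabla v^n)\cdot\phi\dd x+\langle Lv^n,\phi\rangle=\langle f,\phi\rangle\qquad\text{for }\phi\in V_n.
\end{equation}
Its coefficients and right side are absolutely continuous, and hence so is $z=v^n_t$. Taking $\phi=z$ and absorbing the convection term by $|\sqrt{\rho_n}z|_2^2$, we get
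\[
\frac{d}{dt}\big(\langle Lv^n,v^n\rangle-2\langle f,v^n\rangle\big)\le C(1+\|f_t\|_{-1})(1+|\nabla v^n|_2^2).
\]
As $f\in L^\infty(H^{-1})$, Gronwall's inequality bounds $v^n$ in $L^\infty(H^1_0)$, uniformly in $n$.

In case (ii), differentiate \eqref{gal} in time and then take $\phi=z$. By \eqref{rhot} and the bound just proved,
\begin{align*}
\frac12\frac{d}{dt}|\sqrt{\rho_n}z|_2^2+\langle Lz,z\rangle
&=\langle f_t,z\rangle-\int_\Omega\big(2\rho u\cdot\nabla z+(\rho u)_t\cdot\nabla v^n\big)\cdot z\dd x\\
&\le C\big(\|f_t\|_{-1}+|\sqrt{\rho_n}z|_2+|(\rho u)_t|_3\big)|\nabla z|_2.
\end{align*}
Since $z(0)=0$, this bounds $z$ in $L^2(H^1_0)$ and $\sqrt\rho\,z$ in $L^\infty(L^2)$, uniformly in $n$.

In both cases, $\rho_nv^n_t+\rho u\cdot\nabla v^n=(\rho_nv^n)_t+\dv(\rho v^n\otimes u)$. Hence a weak limit $\bar v$ of $(v^n)$ solves $\mathcal P\bar v=f$. It has the asserted regularity and vanishes near $t=0$. Lemma \ref{energy}, applied to $v-\bar v$, gives $v=\bar v$.
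\end{proof}

\section{Blow-up criterion for classical solutions}

We first rewrite the equations for a strong solution on $[0,T]$. Put
\[
Z=(H,\rho,P)\in\mathbb R^5,\qquad G=\nabla Z,\qquad w=\dot u.
\]
By \eqref{strong}, $u\cdot\nabla u\in L^\infty(H^1_0)$, so $w\in L^2(H^1_0)$. Using $\dv H=0$, we obtain from \eqref{mhd}
\begin{equation}\label{sys}
\dot Z=B(\nabla u)Z,\qquad \rho w=\dv\Sigma,\qquad \Sigma=\mathbb T(\nabla u)+S(Z),
\end{equation}
where
\begin{align*}
B(\nabla u)&=\operatorname{diag}\big(\nabla u-(\dv u)\mathbb I_3,\,-\dv u,\,-\gamma\dv u\big),\\
S(Z)&=H\otimes H-\big(\tfrac12|H|^2+P\big)\mathbb I_3.
\end{align*}
In particular $Z_t\in L^\infty(L^q)$. We regard $B$ and $\mathbb T$ as linear functions of a $3\times3$ matrix. The symmetric part of $B(\nabla u)$ is $B(D(u))$, so
\begin{equation}\label{sym}
|\xi\cdot B(\nabla u)\xi|\le C|D(u)||\xi|^2\qquad\text{for }\xi\in\mathbb R^5.
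\end{equation}

Write $\dv S(Z)=N(Z)G$, where the linear map $N(Z)$ depends affinely on $Z$. Let $M(Z,v)$ be the matrix whose $j$-th column is $B(\partial_j\nabla v)Z$. Then \eqref{sys} gives
\begin{gather}
u=L^{-1}\big(N(Z)G-\rho w\big),\label{ueq}\\
\dot G=B(\nabla u)G-G\nabla u+M(Z,u).\label{Geq}
\end{gather}

To find the equation for $w$, note that $\Sigma\in L^\infty(H^1)$ and $\Sigma_t\in L^2(L^2)$. The product rule gives
\[
\partial_k(u_k\partial_j\Sigma_{ij})=\partial_j\partial_k(u_k\Sigma_{ij})-\partial_k(\Sigma_{ij}\partial_ju_k)
\]
in the sense of distributions, and therefore
\[
(\rho w)_t+\dv(\rho w\otimes u)=\dv\big(\dot\Sigma+\Sigma\dv u-\Sigma(\nabla u)^\top\big).
\]
We compute $\dot\Sigma$ from \eqref{sys} and the identity
\begin{equation}\label{kin}
(\partial_t+u\cdot\nabla)\nabla u=\nabla w-(\nabla u)^2.
\end{equation}
The result is
\begin{equation}\label{weq}
\begin{split}
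\mathcal Pw&=\dv F,\\
F&=-\mathbb T\big((\nabla u)^2\big)+S'(Z)B(\nabla u)Z+\Sigma\dv u-\Sigma(\nabla u)^\top.
\end{split}
\end{equation}
Thus $F$ is a quadratic form in $\nabla u$ with constant coefficients, plus a linear form in $\nabla u$ with coefficients polynomial in $Z$. For $\partial=\partial_t$ or $\partial_j$ it follows that
\begin{equation}\label{F}
|F|\le C(1+|\nabla u|^2),\qquad |\partial F|\le C(1+|\nabla u|)(|\partial\nabla u|+|\partial Z|),
\end{equation}
where $C$ depends on the solution only through $\sup|Z|$.

\subsection{Lower order estimate}

In this subsection the solution is strong on $[0,T]$ for every $T<\oT$, where $\oT<\infty$, and we suppose that \eqref{crit} fails:
\begin{equation}\label{ass}
\int_0^{\oT}|D(u)|_\infty\dd t<\infty.
\end{equation}
Constants may depend on the solution, but not on $t<\oT$.

\begin{lemma}\label{sup}
We have $|Z(t)|_\infty\le C$ for $0\le t<\oT$.
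\end{lemma}

\begin{proof}
By \eqref{sys} and \eqref{sym}, $\frac{d}{dt}|Z|^2\le C|D(u)|_\infty|Z|^2$ along particle paths. Now use \eqref{ass}.
\end{proof}

The next lemma is the main step.

\begin{lemma}[\textbf{Estimate of the acceleration}]\label{key}
We have
\[
\sqrt\rho\,w\in L^\infty(0,\oT;L^2),\qquad w\in L^2(0,\oT;H^1_0).
\]
\end{lemma}

\begin{proof}
Lemma \ref{energy}, together with \eqref{weq} and \eqref{F}, gives
\[
\frac{d}{dt}|\sqrt\rho\,w|_2^2+2\mu|\nabla w|_2^2\le2|F|_2|\nabla w|_2\le C(1+|\nabla u|_4^2)|\nabla w|_2.
\]
For $T<\oT$, the function $|\nabla u|^3$ belongs to $W^{1,1}((0,T)\times\Omega)$ by \eqref{strong}. So \eqref{kin} and $u|_{\partial\Omega}=0$ give
\begin{align*}
\frac{d}{dt}|\nabla u|_3^3
&=\int_\Omega\Big(3|\nabla u|\,\nabla u:\big(\nabla w-(\nabla u)^2\big)+|\nabla u|^3\dv u\Big)\dd x\\
&\le3|\nabla u|_4^2|\nabla w|_2+C|\nabla u|_4^4.
\end{align*}
By Korn's inequality,
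\[
|\nabla u|_4^4\le C|D(u)|_4^4\le C|D(u)|_\infty|\nabla u|_3^3.
\]
The function $E=|\sqrt\rho\,w|_2^2+|\nabla u|_3^3$ is absolutely continuous on $[0,T]$ for each $T<\oT$. Adding the first two estimates and using Young's inequality, we obtain
\[
E'+\mu|\nabla w|_2^2\le C+C|D(u)|_\infty E.
\]
Gronwall's inequality and \eqref{ass} finish the proof.
\end{proof}

\begin{lemma}\label{grad}
We have
\[
G\in L^\infty(0,\oT;L^q),\qquad u\in L^\infty(0,\oT;H^2)\cap L^2(0,\oT;W^{2,q}).
\]
\end{lemma}

\begin{proof}
By \eqref{ueq} and Lemmas \ref{ell} and \ref{sup},
\begin{equation}\label{uell}
\|u\|_2\le C\big(|G|_2+|\sqrt\rho\,w|_2\big),\qquad \|u\|_{W^{2,q}}\le C\big(|G|_q+|\nabla w|_2\big).
\end{equation}
Since $G^\top G$ is symmetric, $G:(G\nabla u)=(G^\top G):D(u)$. Hence \eqref{Geq} and \eqref{sym} yield
\[
G:\dot G\le C|D(u)||G|^2+C|\nabla^2u||G|.
\]
By \eqref{lq} and \eqref{uell},
\[
\frac{d}{dt}|G|_q^q\le C\big(1+|D(u)|_\infty+|\nabla w|_2\big)\big(1+|G|_q^q\big).
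\]
The coefficient is integrable on $(0,\oT)$ by \eqref{ass} and Lemma \ref{key}. This bounds $|G|_q$, and \eqref{uell} then gives the bounds on $u$.
\end{proof}

\begin{lemma}\label{extend}
The solution extends to a strong solution on $[0,T]$ for some $T>\oT$.
\end{lemma}

\begin{proof}
All time spaces in this proof refer to $(0,\oT)$. By Lemmas \ref{sup}--\ref{grad}, the function $u_t=w-u\cdot\nabla u$ satisfies $u_t\in L^2(H^1_0)$ and $\sqrt\rho\,u_t\in L^\infty(L^2)$. Also $\dot Z,\dot G\in L^2(L^q)$, so $Z\in C([0,\oT];W^{1,q})$ by Lemma \ref{flow}. Next, $\rho w\in L^2(H^1_0)$, and $(\rho w)_t\in L^2(H^{-1})$ by \eqref{weq}. Hence $\rho w\in C([0,\oT];L^2)$, and \eqref{ueq} gives $u\in C([0,\oT];H^1_0\cap H^2)$. The solution is therefore strong on $[0,\oT]$.

By Lemma \ref{key}, there are times $t_k\to\oT$ along which $-\sqrt\rho\,w$ has a weak limit $g_1$ in $L^2$. Since $\sqrt{\rho(t_k)}$ converges uniformly, the identity $Lu-\dv S(Z)=-\rho w$ gives \eqref{comp} at time $\oT$. Apply Theorem \ref{local} from that time and join the two solutions.
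\end{proof}

This proves Theorem \ref{main} for strong solutions.

\subsection{Improved regularity}

It remains to show that the extension of a classical solution is classical. This does not involve \eqref{ass}.

\begin{lemma}[\textbf{Propagation of regularity}]\label{prop}
Consider a strong solution on $[0,T]$ such that $Z(\tau)\in W^{2,q}$ for some $\tau\in(0,T)$. Then $Z\in C([\tau,T];W^{2,q})$, and on $(\tau,T)$ we have
\[
u\in L^\infty(W^{3,q}),\quad u_t\in L^\infty(H^2),\quad u_{tt}\in L^2(H^1_0),\quad \sqrt\rho\,u_{tt}\in L^\infty(L^2).
\]
\end{lemma}

\begin{proof}
\underline{Step 1}: the acceleration. By \eqref{F} and \eqref{strong},
\begin{equation}\label{Ft}
|F_t|_2+|\nabla F|_2\le C(1+|\nabla u|_\infty)(1+|\nabla u_t|_2).
\end{equation}
Both factors on the right lie in $L^2(0,T)$. So Lemma \ref{time}(i) applies to \eqref{weq} and gives $w\in L^\infty_\loc(H^1_0)$. It follows that $u_t\in L^\infty_\loc(H^1_0)$ and, by \eqref{ueq}, that $u\in L^\infty_\loc(W^{2,q})$. The right side of \eqref{Ft} is therefore locally bounded on $(0,T]$, and Lemma \ref{time}(ii) gives
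\begin{equation}\label{wt}
w_t\in L^2_\loc(H^1_0),\qquad\sqrt\rho\,w_t\in L^\infty_\loc(L^2).
\end{equation}
Thus $Lw=\dv F-\rho w_t-\rho u\cdot\nabla w\in L^\infty_\loc(L^2)$, and so $w\in L^\infty_\loc(H^2)$. In particular,
\begin{equation}\label{coef}
Z,\ \nabla u,\ \rho w\in L^\infty(\tau,T;W^{1,q}).
\end{equation}

\underline{Step 2}: the transported quantities. Substituting \eqref{ueq} into the last term of \eqref{Geq}, we get $\dot G=K(t)G+b$, where
\[
K(t)g=B(\nabla u)g-g\nabla u+M\big(Z,L^{-1}(N(Z)g)\big),\qquad b=-M\big(Z,L^{-1}(\rho w)\big).
\]
The operator $\nabla^2L^{-1}$ is bounded on both $L^q$ and $W^{1,q}$, and so is multiplication by a $W^{1,q}$ function. By \eqref{coef}, the linear operators $K(t)$ are bounded on both spaces, uniformly for a.e.\ $t\in(\tau,T)$, and $b\in L^\infty(\tau,T;W^{1,q})$.

By Lemma \ref{flow}, the function $Y=G\circ X$ solves in $L^q$ the linear ordinary differential equation
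\[
Y'=\widetilde K(t)Y+b\circ X,\qquad \widetilde K(t)g=\big[K(t)\big(g\circ X(t)^{-1}\big)\big]\circ X(t).
\]
The operators $\widetilde K(t)$ are again uniformly bounded on both spaces, and $Y(\tau)\in W^{1,q}$. Picard iteration gives a solution in $C([\tau,T];W^{1,q})$ with this initial value. By uniqueness in $L^q$, that solution is $Y$. Composing with $X^{-1}$, we conclude that $Z\in C([\tau,T];W^{2,q})$.

\underline{Step 3}: the velocity. We work on $(\tau,T)$. By \eqref{ueq}, \eqref{coef} and Step 2, $u\in L^\infty(W^{3,q})$. Hence $u_t=w-u\cdot\nabla u\in L^\infty(H^2)$. Finally,
\[
u_{tt}-w_t=-u_t\cdot\nabla u-u\cdot\nabla u_t\in L^\infty(H^1_0),
\]
so the assertions on $u_{tt}$ follow from \eqref{wt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for classical solutions]
Suppose that \eqref{crit} fails. A classical solution is strong, so by Lemma \ref{extend} it extends to a strong solution on $[0,T]$ with $T>\oT$. The extension has the properties \eqref{classical} on $[0,3\oT/4]$ by hypothesis. It has them on $[\oT/2,T]$ by Lemma \ref{prop} with $\tau=\oT/2$. It is therefore classical on $[0,T]$, contrary to the maximality of $\oT$.
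\end{proof}

\end{document}
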